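\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[The Phases of Rumour Spreading in GIRGs]{A Short Proof of the Phase Diagram for Rumour Spreading in Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm determined when push-pull rumour spreading on a geometric inhomogeneous random graph takes doubly logarithmic, polylogarithmic or polynomial time. We give a short proof of their classification. The Euclidean upper bounds all come from one observation: if a vertex has many informed neighbours of controlled degree, then one of them calls it in the next round. The observation is applied to a graph with a few planted vertices, so no exposure scheme is needed. The two lower bounds are first moment computations. The simpler proof also gives better bounds: a smaller exponent throughout the polylogarithmic regime, a smaller constant in part of the doubly logarithmic regime, and a lower bound of $\Omega(\log n)$ in place of $\Omega(\log n/\log\log n)$. The same tools recover ultra-fast spreading for the minimum-component distance.
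\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the \emph{synchronous push-pull protocol}, one vertex of a graph starts with a rumour. In every round each non-isolated vertex \emph{calls} a uniformly random neighbour, independently of all other calls. If either party to a call was informed before the round, both are informed after it. On a graph with about $n$ vertices, the spreading is called \emph{ultra-fast}, \emph{fast} or \emph{slow} if reaching a linear number of vertices takes $O(\log\log n)$, $(\log n)^{O(1)}$ or $n^{\Omega(1)}$ rounds, respectively.

Heavy-tailed degrees help the rumour, because a vertex of small degree can carry it from one hub to another in two rounds. This was exploited by Doerr, Fouz and Friedrich~\cite{DFF} for preferential attachment graphs, and by Fountoulakis, Panagiotou and Sauerwald~\cite{FPS} for Chung--Lu graphs, where spreading is ultra-fast. Geometry can cancel the effect: Janssen and Mehrabian~\cite{JM} proved slow spreading in a spatial preferential attachment model. Kaufmann, Lakis, Lengler, Ravi, Schaller and Sturm~\cite{KLLRSS} showed that all three speeds occur in geometric inhomogeneous random graphs (GIRGs)~\cite{BKL19}, and located the boundaries between them.

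Their proof, the only one we know of, is long. Its Euclidean upper bounds use five path constructions. The graph is exposed in stages so that the degrees along the paths stay under control, and the first steps from a typical vertex rely on results from~\cite{KLLS1,KLLS2}. The almost logarithmic lower bound goes through an auxiliary process and the BK inequality.

\para{Our contribution}
We prove the classification again from first principles. Apart from textbook facts about Poisson processes, we use only the existence of the giant component, which is needed to state the results. We start with the model.

A \emph{point} $x$ consists of a position $(x^{(1)},\dots,x^{(d)})$ in the unit torus $\T^d$ and a weight $W_x\ge1$. Let $|x-y|$ be the maximum of the $d$ coordinate distances on the torus (the \emph{Euclidean} case) or their minimum (the \emph{minimum-component distance}, MCD). We measure separation by
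\[
V(x,y):=n\cdot\mathrm{Vol}(\text{ball of radius }|x-y|)\in[0,n].
\]

\begin{defn}
Fix $d\ge1$, $2<\tau<3$, $\alpha>1$ and $0<\theta_1\le\theta_2\le1$. Let $W\ge1$ be a random variable with $\Pp[t\le W\le2t]=\Theta(t^{1-\tau})$ for $t\ge1$, and let $\nu$ be $n$ times the product of the uniform measure on $\T^d$ and the law of $W$. The vertex set $\calV$ of the \emph{(MCD-)GIRG} $\calG$ is a Poisson process with intensity $\nu$. Given $\calV$, each pair $x,y$ is an edge independently with a probability $p(x,y)$ that satisfies
\[
\theta_1\min\Big\{1,\frac{W_xW_y}{V(x,y)}\Big\}^{\alpha}\le p(x,y)\le\theta_2\min\Big\{1,\frac{W_xW_y}{V(x,y)}\Big\}^{\alpha}.
\]
\end{defn}

This covers both the discrete and the continuous power laws of~\cite{KLLRSS}. The range $2<\tau<3$ is the range of their phase diagram, and it is assumed in their proofs of the Euclidean upper bounds and of the slow regime.

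\para{Euclidean GIRGs}
The phase diagram is governed by the two numbers
\[
a:=\min\{\alpha,\tau\},\qquad b:=\min\{\alpha,2\}.
\]
Let $\varphi$ be the golden ratio, so that $\tau(\tau-2)<\tau-1$ exactly when $\tau<\varphi+1$.
\begin{itemize}
\item If $b(\tau-2)<1$, that is, if $\alpha<\frac1{\tau-2}$ or $\tau<\frac52$, spreading is \textbf{ultra-fast}. If $b(\tau-2)>1$, it takes \textbf{at least logarithmic} time.
\item If $a(\tau-2)<\tau-1$, that is, if $\alpha<\frac{\tau-1}{\tau-2}$ or $\tau<\varphi+1$, spreading is \textbf{fast}. If $a(\tau-2)>\tau-1$, it is \textbf{slow}.
\end{itemize}

\para{MCD-GIRGs}
For the minimum-component distance with $d\ge2$, it is shown in~\cite{KLLRSS} that spreading is ultra-fast for all $2<\tau<3$. We include a short proof of this too. We do not treat their supplementary statement about MCD-GIRGs with $\tau\ge3$ and large average degree.

\para{Relation to earlier proofs}
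Several ideas below are borrowed. From~\cite{KLLRSS} we take the use of intermediaries of growing weight, the recursion that produces the threshold $\frac52$ (Lemma~\ref{lem:feasible}), the truncation of $\alpha$ at $2$ in the lower bound, and the alternation of two coordinates in MCD-GIRGs. Recursing on the two ends of a long connection goes back to Biskup~\cite{Biskup}. Excluding long transmissions is the method of~\cite{JM}. Lemma~\ref{lem:paths} is a version of the count of shortcut-free paths by Gracar, L\"uchtrath and M\"orters~\cite{GLM}; see also~\cite{GGM}. Lemma~\ref{lem:typical} plays the role of the bulk lemma of Bringmann, Keusch and Lengler~\cite{BKL16} and, like it, starts from the graph of low-weight vertices.

The savings come from three changes. First, inequalities that hold uniformly over planted vertices replace the staged exposure, and they treat weak and strong edges together. Second, in the fast regime both ends of a connection call a common hub, which reduces the hierarchy to a single recursion. Third, giving both endpoints of a path the maximal weight reduces the logarithmic lower bound to one path count.

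\para{Notation and Terminology}
Constants depend only on the model and on exponents that have been fixed, and whp means with probability $1-o(1)$. We write $\Delta(\gamma):=1/\log_2(1/\gamma)$ and call $\nu(A)$ the \emph{mass} of $A$. Let $T(x,y)$ be the number of rounds that a rumour started at $x$ needs to reach $y$. An edge is \emph{used} in a round if one of its ends calls the other. Thus $T(x,y)\le k$ if and only if the edges of some $x$--$y$ path are used in strictly increasing rounds, all at most $k$. Put $q_k(x,y):=\Pp[T(x,y)>k\mid\calG]$. Reversing the order of the rounds, and concatenating rounds, gives the standard facts
\begin{equation}\label{eq:q}
q_k(x,y)=q_k(y,x),\qquad q_{k+l}(x,y)\le q_k(x,z)+q_l(z,y).
\end{equation}

\para{Some useful properties of GIRGs}
By~\cite[Theorem~2.2]{BKL16}, in both geometries there is whp a unique component with $\Omega(n)$ vertices, the \emph{giant}.

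If the position of $z$ is uniform, then $V(x,z)$ is uniform on $[0,n]$. So for $L\le n$ and $t\ge1$ the set
\[
A(x,L,t):=\{z: V(x,z)\le L,\ t\le W_z\le2t\}\quad\text{has mass}\quad\Theta(Lt^{1-\tau}).
\]
In the Euclidean case $V^{1/d}$ obeys the triangle inequality. In particular $V(x,y)\le2^d\max\{V(x,z),V(z,y)\}$.

Let $F$ be a graph on finitely many points. To \emph{plant} $F$ is to add its vertices and edges to $\calG$, and to join its vertices to those of $\calV$ by the usual random rule. We write $\Pp_F$ for the resulting law. The Mecke equation~\cite[Theorem~4.4]{LP} says that the expectation of a sum over $r$-tuples of distinct vertices of $\calV$ is the $\nu^r$-integral of the expected summand, computed with the $r$ points planted and their edges drawn at random.

The neighbours in $\calV$ of a planted point $x$ form a Poisson process. Their expected number is at least $\theta_1\min\{W_x,n\}$ and at most $\E\int_0^\infty\min\{1,W_xW/L\}^\alpha\,dL=O(W_x)$. By a Chernoff bound there is therefore a constant $C_0$ such that, if $F$ has at most $t$ vertices,
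\begin{equation}\label{eq:deg}
\Pp_F[\deg x>C_0t]\le e^{-t}\qquad\text{for all $x\in F$ with $W_x\le2t$.}
\end{equation}
Finally, a Poisson variable $X$ with mean $\lambda$ satisfies, for integers $r\ge0$,
\begin{equation}\label{eq:inv}
\E(1+X)^{-r}\le r!\,\E\frac1{(X+1)\cdots(X+r)}\le r!\,\lambda^{-r}.
\end{equation}

\para{Outline of the paper}
Section~\ref{sec:results} states the results, and Section~\ref{sec:tools} explains the plan and proves three general lemmas. Sections~\ref{sec:ultra} and~\ref{sec:fast} contain the Euclidean upper bounds, and Sections~\ref{sec:log} and~\ref{sec:slow} the lower bounds. MCD-GIRGs are treated in Section~\ref{sec:mcd}.

\section{Results}\label{sec:results}

Throughout this section $u$ and $v$ are uniformly random vertices of the giant. The first four theorems concern Euclidean GIRGs and together give the phase diagram.

\begin{thm}\label{thm:fast}
Suppose that $\gamma_0:=a\frac{\tau-2}{\tau-1}<1$. Then whp $T(u,v)\le(\log n)^{\Delta(\gamma_0)+o(1)}$.
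\end{thm}

Theorems~2.1 and~2.2 of~\cite{KLLRSS} give the exponent $\Delta\big(\frac{c(\tau-1)}{c+\tau-1}\big)$ for $c=\alpha$ and for $c=\tau$, provided that $c(\tau-2)<\tau-1$. This condition is equivalent to $\frac{\tau-2}{\tau-1}<\frac{\tau-1}{c+\tau-1}$. Since $a\le c$ and $\Delta$ is increasing, Theorem~\ref{thm:fast} implies both, with a strictly smaller exponent.

\begin{thm}\label{thm:slow}
Suppose that $a(\tau-2)>\tau-1$. There are $\rho_1,\rho_2>0$ such that whp, for every starting vertex, $O(n^{1-\rho_1})$ vertices are informed after $n^{\rho_2}$ rounds.
\end{thm}

This is Theorem~2.3 of~\cite{KLLRSS}. We turn to the other phase boundary.

\begin{thm}\label{thm:ultra}
If $a(\tau-2)<1$, then whp
\[
T(u,v)\le(4+o(1))\frac{\log\log n}{|\log(a(\tau-2))|}.
\]
If $\tau<\frac52$, then whp $T(u,v)\le(C(\tau)+o(1))\log\log n$ for some constant $C(\tau)$.
\end{thm}

As $a\le\alpha$, the first part contains Theorem~2.4 of~\cite{KLLRSS}. As $a\le\tau$, it also contains their Theorem~2.5 for $\tau<1+\sqrt2$, with the factor $6$ lowered to $4$. The second part is their Theorem~2.6.

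\begin{thm}\label{thm:log}
Suppose that $b(\tau-2)>1$. There are $c,\rho>0$ such that a rumour started at a uniformly random vertex (of the graph, or of the giant) whp informs $O(n^{1-\rho})$ vertices in $c\log n$ rounds.
\end{thm}

Theorem~2.7 of~\cite{KLLRSS} is the same statement with $\log n/\log\log n$ in place of $\log n$. Our proof does not use $\tau<3$, except for the existence of the giant. The last result is their Theorem~2.8.

\begin{thm}\label{thm:mcd}
In an MCD-GIRG with $d\ge2$, whp $T(u,v)\le(4+o(1))\log\log n/|\log(\tau-2)|$.
\end{thm}

\section{Proof Outlines and Tools}\label{sec:tools}

For the upper bounds we fix a slowly growing $K$ and connect two planted points of weight at least $K$. Lemma~\ref{lem:typical} transfers such a bound to typical vertices. In the ultra-fast regime both points climb to the largest weights, spending a bounded number of rounds on each step. In the fast regime both points reach one hub between them, each through a nearby vertex that calls the hub. For the lower bounds we count short transmission paths and long calls, respectively.

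All upper bounds are expressed through the quantity
\[
Q_j(x,y;k):=\sup_F\Pp_F[T(x,y)>k],
\]
where $F$ ranges over the graphs on at most $j$ points that include $x$ and $y$. By~\eqref{eq:q} it is symmetric in $x$ and $y$. When we write a set in place of $x$ or $y$, we mean the supremum over that set. Since the edges of $F$ are arbitrary, a bound on $Q_j$ survives any conditioning on edges between planted points. The lemmas of this section hold in both geometries.

\para{Chains and relays}
The first lemma is a union bound.

\begin{lemma}\label{lem:chain}
Let $A_0=\{x\}$ and $A_m=\{y\}$, and let $A_1,\dots,A_{m-1}$ have masses $\nu_1,\dots,\nu_{m-1}$. With $\nu_0=\nu_m=1$,
\[
Q_j(x,y;k_1+\dots+k_m)\le\sum_{i=1}^{m-1}e^{-\nu_i}+\sum_{i=1}^m\nu_{i-1}\nu_i\,Q_{j+2}(A_{i-1},A_i;k_i).
\]
\end{lemma}

\begin{proof}
The first sum bounds the probability that one of $A_1,\dots,A_{m-1}$ contains no vertex of $\calV$. If each contains one, then by~\eqref{eq:q}, $q_{k_1+\dots+k_m}(x,y)$ is at most the sum of $q_{k_i}(z,z')$ over all $i$ and all vertices $z\in A_{i-1}$, $z'\in A_i$, where $z,z'$ range over $\calV$ except at the two ends. Take expectations using the Mecke equation.
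\end{proof}

The second lemma is the observation from the abstract. We need no independence between the relays' degrees or between the times at which they are informed, because Markov's inequality shows that few relays fail.

\begin{lemma}\label{lem:relay}
There is a constant $c>0$ such that the following holds. Let $t\ge j$, and let $A$ be a set of points of weight at most $2t$.
\begin{enumerate}
\item[(a)] With $\mu=\int_Ap(z,y)\,\nu(dz)$, we have $Q_j(x,y;k+1)\le4Q_{j+1}(x,A;k)+4e^{-t}+2e^{-c\mu/t}$.
\item[(b)] With $\mu=\int_Ap(x,z)p(z,y)\,\nu(dz)$ and an integer $1\le r\le t^2$, we have $Q_j(x,y;2r)\le4e^{-t}+2e^{-c\mu r/t^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Plant $F$ and start the rumour at $x$. We may take $C_0$ large enough that~\eqref{eq:deg} holds with up to $t+1$ planted points.

(a) The \emph{relays} are the neighbours of $y$ in $\calV\cap A$. Their number is Poisson with mean $\mu$, so it is at least $\mu/2$ except with probability $e^{-\mu/8}$. A relay is \emph{spoilt} if its degree exceeds $C_0t$ or it is uninformed after round $k$. Put $\pi=e^{-t}+Q_{j+1}(x,A;k)$. By the Mecke equation and~\eqref{eq:deg}, the expected number of spoilt relays is at most $\mu\pi$. Hence at most $\mu/4$ are spoilt, except with probability $4\pi$. Now condition on the graph and the first $k$ rounds. If there are $\mu/4$ unspoilt relays, the probability that none of them calls $y$ in round $k+1$ is at most $\exp(-\mu/(4C_0t))$.

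(b) Let the relays be the common neighbours of $x$ and $y$ in $\calV\cap A$, and call a relay spoilt if its degree exceeds $C_0t$. As before, there are $\mu/4$ unspoilt relays except with probability $e^{-\mu/8}+4e^{-t}$. Given the graph, such a relay calls $x$ in round $2i-1$ and $y$ in round $2i$ with probability at least $(C_0t)^{-2}$. These events are independent over the relays and over $i\le r$, and any one of them informs $y$.
\end{proof}

One choice of the relay weight $t$ serves both regimes. For every $\eta\in(0,1/a)$ there are $\zeta\in(0,\eta]$ and $\delta>0$ such that
\begin{equation}\label{eq:choice}
s\,t^{-\tau}(t/s^\eta)^\alpha=s^\delta\qquad\text{for }t=s^\zeta.
\end{equation}
Indeed, $\delta=1-\tau\zeta-\alpha(\eta-\zeta)$. If $\alpha\ge\tau$, take $\zeta=\eta$. If $\alpha<\tau$, take $\zeta$ small.

\para{From heavy vertices to typical vertices}
Given $K$, call a point \emph{heavy} if its weight is at least $K$, and \emph{light} otherwise.

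\begin{lemma}\label{lem:typical}
Let $K\to\infty$ with $K\le\log n$. Suppose that $k=k(n)$ satisfies $Q_2(x,y;k)\le K^{-\omega(1)}$ uniformly over heavy points $x,y$. Then two uniformly random vertices $u,v$ of the giant whp satisfy $T(u,v)\le k+K^{O(1)}$.
\end{lemma}

\begin{proof}
We assign to almost every vertex of the giant a heavy vertex close to it in the graph, without using any heavy vertex too often.

Call a light vertex $z$ \emph{irregular} if $\deg z>K^2$ or there is no heavy vertex $x$ with $V(z,x)\le K^2$. The set of such heavy points has mass $\Omega(K^{3-\tau})$. With~\eqref{eq:deg}, a planted light point is thus irregular with probability $K^{-\omega(1)}$. Its degree has second moment $O(K^2)$, so by Cauchy--Schwarz the irregular vertices have expected total degree $nK^{-\omega(1)}$.

Let $m=\lceil K^{\alpha+1}\rceil$. In each component of the graph induced by the light vertices, walk around a spanning tree, traversing each tree edge twice. If the walk has more than $4m$ steps, cut it into segments of between $2m$ and $4m$ steps; otherwise keep it as one segment. The vertex sets of the segments are the \emph{pieces}. There are at most $|\calV|$ pieces, and they cover the light vertices. Each piece is connected, has at most $5m$ vertices, and either has at least $m$ vertices or is a whole light component. A non-isolated vertex $z$ lies in at most $2\deg z$ pieces.

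A piece is \emph{good} if it has a heavy neighbour and contains no irregular vertex. We claim that whp only $o(n)$ light vertices of the giant lie in no good piece. The expected number of pieces in the giant that contain an irregular vertex is $nK^{-\omega(1)}$. A piece with fewer than $m$ vertices and no heavy neighbour is a component of $\calG$, too small to be the giant. Finally, condition on $\calV$ and on the edges between light vertices. Consider a piece with at least $m$ vertices, each having a heavy vertex within $V\le K^2$. It has no heavy neighbour with probability at most $(1-\theta_1K^{-\alpha})^m\le e^{-\theta_1K}$. Since pieces have size $K^{O(1)}$, the claim follows.

For $u$ in the giant, set $h(u)=u$ if $u$ is heavy. Otherwise let $h(u)$ be a heavy neighbour of a good piece containing $u$, if there is such a piece. There is a path of at most $5m$ edges from $u$ to $h(u)$, and each of its edges has an end of degree at most $K^2$. The rumour crosses it in expected time at most $5mK^2$, so $q_l(u,h(u))\le1/K$ for $l=\lceil5mK^3\rceil$.

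A heavy vertex $x$ is adjacent to at most $2K^2\deg x$ good pieces, so it has at most $K^{O(1)}\deg x$ preimages under $h$. When two points $x,y$ are planted, the fourth moment of $\deg x$ is $O(W_x^4)$. Hence the Mecke equation, H\"older's inequality and $\E W<\infty$ give
\[
\E\sum_{u,v}q_k(h(u),h(v))\le K^{O(1)}\iint_{x,y\text{ heavy}}W_xW_y\,Q_2(x,y;k)^{1/2}\,\nu(dx)\,\nu(dy)=o(n^2),
\]
where the sum is over the vertices at which $h$ is defined. So for random $u,v$ in the giant, whp $h(u)$ and $h(v)$ are defined and $q_k(h(u),h(v))=o(1)$. By~\eqref{eq:q}, whp $q_{k+2l}(u,v)=o(1)$.
\end{proof}

\section{Ultra-fast regime in Euclidean GIRGs}\label{sec:ultra}

Two points of weights $s\le w$ are adjacent with constant probability up to separation $ws$. We ask up to what separation $ws^\eta$ they can exchange the rumour in a bounded number of rounds.

\begin{defn}
An exponent $\eta\in(0,1)$ is \emph{$k$-feasible} if, for every fixed $j$, we have $Q_j(x,y;k)\le s^{-\omega(1)}$ as $s\to\infty$, uniformly over all $n$, $w\ge s$ and $x,y$ with
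\begin{equation}\label{eq:type}
W_x\ge s,\qquad W_y\ge w,\qquad V(x,y)\le ws^\eta\le n.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:feasible}
Every $\eta\in(0,1/a)$ is $2$-feasible. If $\eta$ is $k$-feasible, then every $\eta'\in(0,\frac1{\tau-\eta})$ is $(k+1)$-feasible.
\end{lemma}

\begin{proof}
For the first claim, let $x,y$ satisfy~\eqref{eq:type}. Take $t=s^\zeta\le s^\eta$ from~\eqref{eq:choice} and $A=A(x,st,t)$, noting that $st\le ws^\eta\le n$. For $z\in A$ we have $p(x,z)\ge\theta_1$. We also have $V(z,y)\le2^dws^\eta$, so $p(z,y)=\Omega((t/s^\eta)^\alpha)$. Lemma~\ref{lem:relay}(b) with $r=1$ gives the claim, since
\[
\mu/t^2=\Omega\big(st\cdot t^{1-\tau}\cdot(t/s^\eta)^\alpha\cdot t^{-2}\big)=\Omega(s^\delta).
\]

For the second claim, let $x,y$ satisfy~\eqref{eq:type} with $\eta'$ in place of $\eta$. Take $t=s^{\eta'}\le s$ and $A=A(x,st^\eta,t)$, noting that $st^\eta\le wt\le n$. For $z\in A$, the pair $(z,x)$ satisfies~\eqref{eq:type} with $(t,s)$ in place of $(s,w)$. Therefore $Q_{j+1}(x,A;k)\le t^{-\omega(1)}=s^{-\omega(1)}$. Moreover $V(z,y)\le2^dwt$, so $p(z,y)=\Omega(1)$. Lemma~\ref{lem:relay}(a) gives the claim, since
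\[
\mu/t=\Omega(st^{\eta-\tau})=\Omega\big(s^{1-\eta'(\tau-\eta)}\big).\qedhere
\]
\end{proof}

Any feasible exponent above $\tau-2$ lets the rumour climb.

\begin{lemma}\label{lem:ladder}
Let $\eta$ be $k$-feasible and $1<\beta<\frac\eta{\tau-2}$. Then two uniformly random vertices $u,v$ of the giant whp satisfy $T(u,v)\le(2k+o(1))\log\log n/\log\beta$.
\end{lemma}

\begin{proof}
Put $w_i=K^{\beta^i}$ and $L_i=w_iw_{i-1}^\eta$. Choose an integer $R$ and a real $K$ such that $L_R=n$ and $\log\log\log n\le K\le(\log\log\log n)^\beta$. Then $R\le\log\log n/\log\beta$. Given heavy points $x,y$, apply Lemma~\ref{lem:chain} to the sequence
\[
\{x\},A_1,\dots,A_R,B_R,\dots,B_1,\{y\},\qquad A_i=A(x,2^{-d}L_i,w_i),\quad B_i=A(y,2^{-d}L_i,w_i),
\]
with $k$ rounds for each link. The sets $A_i$ and $B_i$ have mass $\Theta(w_i^{2-\tau+\eta/\beta})$, a positive power of $w_i$. A point of $A_{i-1}$ (or $x$, if $i=1$) and a point of $A_i$ satisfy~\eqref{eq:type} with $(s,w)=(w_{i-1},w_i)$, and likewise on the side of $y$. Since $L_R=n$, points of $A_R$ and $B_R$ satisfy~\eqref{eq:type} with $(s,w)=(w_{R-1},w_R)$. Consequently
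\[
Q_2(x,y;(2R+1)k)\le\sum_{i=1}^Rw_i^{-\omega(1)}=K^{-\omega(1)}.
\]
Now apply Lemma~\ref{lem:typical} and note that $K^{O(1)}=o(\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
If $a(\tau-2)<1$, use Lemma~\ref{lem:ladder} with $k=2$, letting $\eta$ approach $1/a$ and $\beta$ approach $1/(a(\tau-2))$.

Suppose that $\tau<\frac52$. Start from $\eta_2=\frac1{2\tau}$, which is $2$-feasible, and fix a constant $g$ with $1<g<\frac4{2\tau-1}$. If $\eta\le\frac12$, then $g\eta(\tau-\eta)\le\frac g2(\tau-\frac12)<1$. So Lemma~\ref{lem:feasible} allows us to multiply a feasible exponent by $g$, at the cost of one round, as long as it is at most $\frac12$. After a number of steps that depends only on $\tau$, we reach a feasible exponent $\eta>\frac12>\tau-2$, and Lemma~\ref{lem:ladder} applies.
\end{proof}

\section{Fast regime in Euclidean GIRGs}\label{sec:fast}

In this section $K=\lceil(\log\log n)^{2/(3-\tau)}\rceil$. Short distances can be covered crudely.

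\begin{lemma}\label{lem:short}
Fix an integer $C\ge1$. If $x,y$ are heavy, $V(x,y)\le K^C$ and $j\le K-2$, then $Q_j(x,y;2K^{C+2})\le\exp(-\Omega(K^{3-\tau}))$.
\end{lemma}

\begin{proof}
Let $m=K^C$, and let $o_0,\dots,o_m$ be equally spaced positions on a shortest segment from $x$ to $y$. Then $V(o_{i-1},o_i)\le1$. Let $A_0=\{x\}$, $A_m=\{y\}$, and $A_i=A(o_i,K^2,K)$ for $0<i<m$; the latter sets have mass $\Theta(K^{3-\tau})$. If $z\in A_{i-1}$ and $z'\in A_i$, then each point of $A(o_i,K^2,K)$ is within $V=O(K^2)$ of both, so it is adjacent to both with probability $\Omega(1)$. Lemma~\ref{lem:relay}(b) with $t=K$ and $r=K^2$ gives $Q_{j+2}(z,z';2K^2)\le\exp(-\Omega(K^{3-\tau}))$. Apply Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Fix $\gamma\in(\gamma_0,1)$ and $\sigma$ with $\frac{\tau-2}{\tau-1}<\sigma<\frac\gamma a$. Take $\zeta,\delta$ from~\eqref{eq:choice} for $\eta=\sigma/\gamma$, and let $C$ be a sufficiently large integer. Put $L_i=n^{\gamma^i}$, and let $R$ be the first index with $L_R\le K^C$. Then $2^R\le(\log n)^{\Delta(\gamma)}$, and in particular $R=O(\log\log n)=o(K)$. Define $k_R=2K^{C+2}$ and $k_i=2k_{i+1}+2$, and set
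\[
f_i:=\sup\{Q_{3i+2}(x,y;k_i):x,y\text{ heavy},\ V(x,y)\le L_i\}.
\]
Lemma~\ref{lem:short} gives $f_R\le\exp(-\Omega(K^{3-\tau}))$. We show that for $i<R$,
\begin{equation}\label{eq:rec}
f_i\le8Kf_{i+1}+e^{-\Omega(K)}.
\end{equation}

Write $L=L_i>K^C$, and let $x,y$ be heavy with $V(x,y)\le L$. The set $A(x,L,L^{1-\sigma})$ has mass $\Theta(L^{\sigma(\tau-1)-(\tau-2)})$, which exceeds $K$ because $C$ is large. Let $H$ be a subset of mass exactly $K$. Its points are the candidate hubs.

Fix $h\in H$ and $x'\in\{x,y\}$. Put $s=L^\gamma=L_{i+1}$, $t=s^\zeta$ and $A=A(x',s,t)$. As $C$ is large, $t\ge K$ and $s^\delta\ge K$. Every $z\in A$ is heavy and has $V(x',z)\le L_{i+1}$, so $Q_{3i+5}(x',A;k_{i+1})\le f_{i+1}$. Also $V(z,h)\le3^dL$, so $p(z,h)=\Omega((t/L^\sigma)^\alpha)$, and $L^\sigma=s^\eta$. By~\eqref{eq:choice}, Lemma~\ref{lem:relay}(a) applies to $x'$ and $h$ with $\mu/t=\Omega(s^\delta)$. It gives
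\[
Q_{3i+4}(x',h;k_{i+1}+1)\le4f_{i+1}+e^{-\Omega(K)}.
\]
Lemma~\ref{lem:chain}, applied to $\{x\},H,\{y\}$, now yields~\eqref{eq:rec}.

Since $R=O(K^{(3-\tau)/2})$, iterating~\eqref{eq:rec} gives $f_0\le(9K)^R\exp(-\Omega(K^{3-\tau}))=K^{-\omega(1)}$. As $L_0=n$, this covers all pairs of heavy points. We have $k_0\le2^R(k_R+2)$, so by Lemma~\ref{lem:typical} whp $T(u,v)\le(\log n)^{\Delta(\gamma)}K^{O(1)}$. The theorem follows because $\gamma>\gamma_0$ was arbitrary.
\end{proof}

\section{Logarithmic lower bound in Euclidean GIRGs}\label{sec:log}

Assume that $b(\tau-2)>1$, that is, $1+1/b<\tau-1$. For points $x,y$ with weights $s\le w$ (in either order), define
\[
\kappa(x,y):=\min\{1,\ sw^bV(x,y)^{-b}\}.
\]
This function is non-decreasing in both weights. Because $1<b\le\min\{\alpha,2\}$,
\begin{equation}\label{eq:kappa}
\frac{p(x,y)}s\le\kappa(x,y),\qquad\int_0^n\min\{1,sw^bL^{-b}\}\,dL=O(s^{1/b}w).
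\end{equation}
Call $x$ and $y$ \emph{close} if $\kappa(x,y)=1$. A sequence of points is \emph{shortcut-free} if no two non-consecutive terms are close. Let
\[
N_m(x,y):=\int\prod_{i=1}^m\kappa(z_{i-1},z_i)\,\nu(dz_1)\cdots\nu(dz_{m-1}),
\]
where the integral runs over the shortcut-free sequences $x=z_0,z_1,\dots,z_m=y$ whose inner terms have weight at most $\min\{W_x,W_y\}$.

\begin{lemma}\label{lem:paths}
There is a constant $C$ such that $N_m(x,y)\le C^m\kappa(x,y)$ for all $m\ge1$ and all $x,y$.
\end{lemma}

\begin{proof}
Let $s=W_x\le W_y=w$ and $V=V(x,y)$. We first show that if $x,y$ are not close, then
\begin{equation}\label{eq:conv}
\int_{W_z\le s}\kappa(x,z)\kappa(z,y)\,\nu(dz)\le C_1\kappa(x,y)
\end{equation}
for a constant $C_1$. Fix the weight $t\le s$ of $z$. One of $V(z,y)$ and $V(x,z)$ is at least $2^{-d}V$. Bound the corresponding factor pointwise, and integrate the other one over the position of $z$ using~\eqref{eq:kappa}. The two cases contribute
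\[
O\big(tw^bV^{-b}\cdot t^{1/b}s\big)+O\big(ts^bV^{-b}\cdot t^{1/b}w\big)=O\big(t^{1+1/b}\,sw^bV^{-b}\big).
\]
Here $sw^bV^{-b}=\kappa(x,y)$, and $\E W^{1+1/b}<\infty$. This proves~\eqref{eq:conv}.

We have $N_1=\kappa$. For $m\ge2$, $N_m(x,y)$ vanishes if $x,y$ are close. Otherwise, splitting the sequence at an inner term of largest weight gives
\[
N_m(x,y)\le\sum_{i=1}^{m-1}\int_{W_z\le s}N_i(x,z)N_{m-i}(z,y)\,\nu(dz).
\]
By induction and~\eqref{eq:conv}, $N_m\le C_1^{m-1}c_m\kappa$, where $c_1=1$ and $c_m=\sum_{i=1}^{m-1}c_ic_{m-i}$. These are the Catalan numbers, so $c_m\le4^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Define $M$ by $M^{1+1/b}=n^{1-3\rho}$, with $\rho>0$ so small that $nM^{1-\tau}\to0$. Whp all weights are at most $M$. Let $k\ge1$ be an integer.

For a sequence $z_0,\dots,z_m$ of distinct vertices of weight at most $M$, let $\hat z_0,\dots,\hat z_m$ be the same sequence with the weights of its two endpoints raised to $M$. Let $J$ be the set of $i$ for which $\hat z_{i-1}$ and $\hat z_i$ are not close. Call the sequence a \emph{witness} if $1\le m\le k$, the sequence $\hat z$ is shortcut-free, and the pairs $z_{i-1}z_i$ with $i\in J$ are edges used in strictly increasing rounds, all at most $k$.

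If all weights are at most $M$ and $0<T(x,y)\le k$, then there is a witness from $x$ to $y$. Indeed, take a path along which the rumour travels, and raise the weights of its endpoints. Then take a shortest subsequence from $x$ to $y$ in which any two consecutive terms are close or are consecutive on the path.

We next bound the probability that planted points $z_0,\dots,z_m$ form a witness, given that $\hat z$ is shortcut-free. There are at most $2^k$ choices for the rounds and $2^m$ choices for the calling ends of the pairs in $J$. Fix them, and let $r_i\le2$ be the number of these calls made by $z_i$. Let $D_i$ be one plus the number of neighbours $z\in\calV$ of $z_i$ with $V(z_i,z)\le2^{-d}W_{z_i}$. The calls lie in different rounds, and the $D_i$ are independent of the edges between planted points. So the prescribed edges and calls occur with probability at most
\[
\prod_{i\in J}p(z_{i-1},z_i)\cdot\E\prod_{i=0}^mD_i^{-r_i}.
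\]
If $|i-i'|\ge2$, then $\hat z_i$ and $\hat z_{i'}$ are not close, so $V(z_i,z_{i'})>\max\{W_{z_i},W_{z_{i'}}\}$. Hence the balls that define $D_i$ and $D_{i'}$ are disjoint. The $D_i$ with even index are thus independent, and so are those with odd index. Each $D_i-1$ is Poisson with mean $\Omega(W_{z_i})$. Cauchy--Schwarz and~\eqref{eq:inv} give
\[
\E\prod_iD_i^{-r_i}\le\prod_i\big(\E D_i^{-2r_i}\big)^{1/2}\le e^{O(m)}\prod_iW_{z_i}^{-r_i}.
\]
By~\eqref{eq:kappa} and the monotonicity of $\kappa$, the probability of being a witness is at most $e^{O(k)}\prod_{i=1}^m\kappa(\hat z_{i-1},\hat z_i)$; the factors with $i\notin J$ equal $1$.

The raised endpoints are at least as heavy as all inner terms. So by the Mecke equation, Lemma~\ref{lem:paths} and~\eqref{eq:kappa}, the expected number of witnesses is at most
\[
e^{O(k)}\sum_{m\le k}\iint N_m(\hat z_0,\hat z_m)\,\nu(dz_0)\,\nu(dz_m)\le e^{O(k)}\,nM^{1+1/b}=e^{O(k)}n^{2-3\rho}.
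\]
For $k=\lfloor c\log n\rfloor$ with $c$ small, this is at most $n^{2-2\rho}$. By Markov's inequality, whp only $o(n)$ starting vertices inform more than $n^{1-\rho}$ others in $k$ rounds.
\end{proof}

\section{Slow regime in Euclidean GIRGs}\label{sec:slow}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Fix $a'$ with $\frac{\tau-1}{\tau-2}<a'<a$; note that $a'>\tau-1$. For a small $\eps>0$, let $M=n^{(1+\eps)/(\tau-1)}\le n$ and $L=n^{1-\eps}$. Whp all weights are at most $M$.

Plant $x,y$ with weights $s\le w\le M$ and $V(x,y)>L$. By~\eqref{eq:inv} with $r=1$, and since $a'<\alpha$, they form an edge that is used in a given round with probability
\[
O\big(p(x,y)/s\big)=O\big(s^{a'-1}w^{a'}L^{-a'}\big).
\]
We have $\E W^{a'-1}<\infty$ because $a'<\tau$, and $\E[W^{a'};W\le M]=O(M^{a'-\tau+1})$. So the expected number of such edges used in a given round is
\[
O\big(n^2L^{-a'}M^{a'-\tau+1}\big)=n^{1-a'\frac{\tau-2}{\tau-1}+O(\eps)}\le n^{-\eps},
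\]
if $\eps$ is small enough. Hence whp no edge with $V>L$ is used in the first $k=\lfloor n^{\eps/(2d)}\rfloor$ rounds. By the triangle inequality, a rumour started at any vertex $x$ then stays in the ball $\{y:V(x,y)\le k^dL\}$, where $k^dL\le n^{1-\eps/2}$.

Divide the torus into equal cubes of volume $\Theta(n^{-\eps/2})$. Each such ball meets $O(1)$ cubes, and by a Chernoff bound whp every cube contains $O(n^{1-\eps/2})$ vertices. So we may take $\rho_1=\eps/2$ and $\rho_2=\eps/(2d)$.
\end{proof}

\section{Rumour spreading in MCD-GIRGs}\label{sec:mcd}

Here $d\ge2$, and $V(x,y)\le2dn\,|x^{(i)}-y^{(i)}|$ for every coordinate $i$. A relay can therefore be near one vertex in the first coordinate and near another in the second. Fix $1<\beta<\frac1{\tau-2}$ and put $\delta=\frac{1-\beta(\tau-2)}{\tau+3}$.

\begin{lemma}\label{lem:mcd}
There is a constant $C\ge1$ such that the following holds for large $s$. If $w=s^\beta$, $sw\le n$, $j+2\le s^\delta$ and $W_y\ge s$, then for all $x$ and $k$,
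\[
Q_j(x,y;k+2)\le C\Big(\sup_{W_h\ge w}Q_{j+2}(x,h;k)+e^{-s^\delta}\Big).
\]
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:relay}. Let $t=s^\delta$, so that $2t<w$, and let $\pi$ be the expression in brackets. Cut the torus into $\lfloor n/w\rfloor$ equal slabs according to the second coordinate. A \emph{route} is a pair $z,h\in\calV$ in one slab such that $t\le W_z\le2t$, $|z^{(1)}-y^{(1)}|\le s/n$, $W_h\ge w$, and $z$ is adjacent to both $y$ and $h$. Each of these two edges has probability $\Omega(1)$.

In one slab, the numbers of candidates for $z$ and for $h$ are independent Poisson variables with means $\Theta(t^{1-\tau}sw/n)$ and $\Theta(w^{2-\tau})$. Both means are $O(1)$. So the slab contains a route with probability of the order of their product, independently of the other slabs. Summed over the slabs, this product is of order $st^{1-\tau}w^{2-\tau}=t^4$. Thus $\Omega(t^4)$ slabs contain a route, except with probability $e^{-\Omega(t^4)}$.

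Start the rumour at $x$. A route is spoilt if $\deg z>C_0t$ or $h$ is uninformed after round $k$. By the Mecke equation and~\eqref{eq:deg}, the expected number of spoilt routes is $O(t^4\pi)$. So except with probability $O(\pi)$, there are $\Omega(t^4)$ unspoilt routes in different slabs. Given the graph and the first $k$ rounds, on each of them $z$ calls $h$ and then $y$ with probability at least $(C_0t)^{-2}$, independently. They all fail with probability $e^{-\Omega(t^2)}=O(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcd}]
Put $w_i=K^{\beta^i}$, with $R$ and $K$ chosen so that $w_{R-1}w_R=n$ and $\log\log\log n\le K\le(\log\log\log n)^\beta$. Then $R\le\log\log n/\log\beta$. Let
\[
f_i:=\sup\{Q_{4i+2}(x,y;4(R-i)+2):W_x,W_y\ge w_i\}.
\]
For large $n$ we have $4i+6\le w_i^\delta$ for all $i$. Applying Lemma~\ref{lem:mcd} once at $y$ and, by symmetry, once at $x$ gives $f_i\le C^2f_{i+1}+2C^2\exp(-w_i^\delta)$ for $i<R$.

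To bound $f_R$, let $t=n^\eps$. Let $A$ consist of the points $z$ with $t\le W_z\le2t$ and with $|z^{(1)}-x^{(1)}|$ and $|z^{(2)}-y^{(2)}|$ both at most $w_R/n$. These points are adjacent to both $x$ and $y$ with probability $\Omega(1)$, and $A$ has mass $\Theta(t^{1-\tau}w_R^2/n)$. Since $w_R^2/n=n^{(\beta-1)/(\beta+1)}$, Lemma~\ref{lem:relay}(b) with $r=1$ gives $f_R\le\exp(-n^{\Omega(1)})$ if $\eps$ is small. Hence
\[
f_0\le C^{2R}f_R+\sum_{i<R}2C^{2i+2}\exp\big(-K^{\delta\beta^i}\big)=K^{-\omega(1)}.
\]
By Lemma~\ref{lem:typical}, whp $T(u,v)\le4R+o(\log\log n)$. Finally, let $\beta$ approach $\frac1{\tau-2}$.
\end{proof}

\end{document}
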